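\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\kH}{\mathcal H}
\newcommand{\kL}{\mathcal L}
\newcommand{\kG}{\mathcal G}
\newcommand{\kA}{\mathcal A}
\newcommand{\wt}{\widetilde}
\newcommand{\e}{\varepsilon}
\newcommand{\rd}{\mathrm d}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quasilinear parabolic equations of arbitrary growth]{Quasilinear parabolic equations with nonlinearities of arbitrary growth: the exact phase space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quasilinear parabolic problem $u'=A(u)u+f(u)$ is studied when the growth of $f$ between two interpolation spaces is measured by a convex function $g$ rather than by a power. An explicit Banach space $X$ is attached to $g$, and the problem is shown to generate a semiflow in $X$. Conversely, under a nondegeneracy condition on the generator, for every initial value outside $X$ there is a nonlinearity of growth $g$ for which no local solution exists. This contains the critical theory of Matioc, Roberti, and Walker, and it also covers exponential nonlinearities and the doubly critical case. An application is given to a quasilinear equation with an exponential gradient term.
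\end{abstract}

\subjclass[2020]{35K59; 35K58; 35K90; 35A01}
\keywords{Quasilinear parabolic equations; critical spaces; general growth; nonexistence}

\maketitle

\section{Introduction}

We ask for which initial values the problem
\begin{equation}\label{QCP}
u'=A(u)u+f(u)\,,\quad t>0\,,\qquad u(0)=u_0\,,
\end{equation}
can be solved, if each $A(u)$ generates an analytic semigroup and only the growth of $f$ is known. In Amann's theory \cite{Am93,MW20} the nonlinearities are defined on a space larger than the phase space, and their growth is irrelevant. It becomes decisive once $f$ needs more regularity than $u_0$ has. For growth of power type this leads to the theory of critical spaces, developed with maximal regularity in \cite{PW17,PSW18,LS20,HNVW} and without it in \cite{MW23,MRW}. Here we replace the power by a convex function and determine the admissible initial values exactly.

Let $E_1\hookrightarrow E_0$ be densely injected Banach spaces. For $\theta\in(0,1)$ let $E_\theta$, with norm $\|\cdot\|_\theta$, be obtained from $(E_0,E_1)$ by any admissible interpolation functor of exponent $\theta$ \cite[I.Section~2.11]{LQPP}. We write $E_{\theta,\nu}$ for the real and $E^0_{\theta,\infty}$ for the continuous interpolation spaces, so that $E_{\theta,1}\hookrightarrow E_\theta\hookrightarrow E^0_{\theta,\infty}\hookrightarrow E_{\theta,\infty}$. The open set of generators of strongly continuous analytic semigroups on $E_0$ with domain $E_1$ is denoted by $\kH(E_1,E_0)\subset\kL(E_1,E_0)$.

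\begin{subequations}\label{ASS}
Our exponents are
\begin{equation}\label{AS1}
0<\gamma<\xi<1\,,\qquad 0<\beta<\xi\,,\qquad \sigma:=\xi-\gamma\,,\qquad k:=1/\sigma>1\,.
\end{equation}
Let $O_\beta\subset E_\beta$ be open, put $O_\theta:=O_\beta\cap E_\theta$ for $\theta>\beta$, and let $A$ be locally Lipschitz continuous:
\begin{equation}\label{AS2}
A\in C^{1-}\big(O_\beta,\kH(E_1,E_0)\big)\,.
\end{equation}
Set $F:=E_{\gamma,\infty}$ if $\beta\neq\gamma$ and $F:=E_\beta$ if $\beta=\gamma$. Let $g:[0,\infty)\to[0,\infty)$ be convex, with $g(r)=0$ only for $r=0$. We require of $f:O_\xi\to F$ that for each $R>0$ there is $N\ge1$ such that
\begin{equation}\label{AS3}
\|f(w)-f(v)\|_F\le g(Nr)\Big(\|w-v\|_\beta+\frac{\|w-v\|_\xi}{r}\Big)\,,\qquad r:=1+\|w\|_\xi+\|v\|_\xi\,,
\end{equation}
for $w,v\in O_\xi$ with $\|w\|_\beta,\|v\|_\beta\le R$. We say that $g$ satisfies $(G_p)$ if $r^{-p}g(r)$ is nondecreasing on some interval $[r_0,\infty)$. Finally, we fix $A_0\in\kH(E_1,E_0)$ and assume that
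\begin{equation}\label{AS4}
\text{(S)}\ \ A\equiv A_0\qquad\text{or}\qquad\text{(Q)}\ \ g\text{ satisfies $(G_p)$ for some $p>1/\xi$}\,.
\end{equation}
\end{subequations}
No upper bound is imposed on $g$. In particular, every $f$ that is Lipschitz continuous on bounded subsets of $O_\xi$ satisfies \eqref{AS3} and (Q) for a suitable $g$. A \emph{solution on $(0,T]$} is a function $u\in C((0,T],O_1)\cap C^1((0,T],E_0)$ that satisfies the differential equation pointwise.

The closest earlier result is the theorem of Matioc, Roberti, and Walker \cite[Theorem~1.2]{MRW}. It concerns $E_\gamma$-valued $f$ and
\begin{equation}\label{crit}
g(r)=r^q\,,\qquad 0<\gamma<\beta<\alpha<\xi<1\,,\qquad q(\xi-\alpha)=1+\gamma-\alpha\,.
\end{equation}
Under a compatibility condition on the functors it gives a semiflow on $O_\alpha$, with uniqueness in a time-weighted class. The later papers \cite{MSW,MW26} rest on the same hypotheses in the critical case. Nonlinearities that are not powers have mainly been studied for the scalar heat equation, where positivity is available, see \cite{BP85,LRSV,FI18,FHIL}.

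To describe the phase space, put
\begin{equation}\label{Gamma}
\Gamma(r):=1+\int_1^r\frac{g(s)}{s^{1+k}}\,\rd s\,,\qquad r\ge1\,,
\end{equation}
and define $Y(t)\ge1$ and $M(t)$ for $t\in(0,1]$ by
\begin{equation}\label{YM}
t^{1-\sigma}\,Y(t)^{k-1}\,\Gamma(Y(t))=1\,,\qquad M(t):=t^\sigma Y(t)\,.
\end{equation}
Let $\kG$ be the space of all $y\in C((0,1])$ such that
\begin{equation}\label{G}
\lim_{t\to0}\frac1{M(t)}\int_0^tg\big(\lambda|y(s)|\big)\,\rd s=0\qquad\text{for every $\lambda>0$}\,.
\end{equation}
Its norm $\|y\|_\kG$ is the infimum of all $\nu>0$ with $\int_0^tg(|y|/\nu)\,\rd s\le M(t)$ on $(0,1]$. With $\phi_x(t):=\|e^{tA_0}x\|_\xi$ we set
\[
X:=\{x\in E_\beta:\phi_x\in\kG\}\,,\qquad\|x\|_X:=\|x\|_\beta+\|\phi_x\|_\kG\,,\qquad O_X:=O_\beta\cap X\,.
\]
This is a Banach space with $E_\xi\hookrightarrow X\hookrightarrow E_\beta$, and in case (Q) it does not depend on $A_0$, see Section~\ref{Sec2}. Our main result is the following.

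\begin{thm}\label{T1}
Assume \eqref{ASS} and let $u_0\in O_X$.
\begin{itemize}
\item[\bf(i)] {\bf(Existence)} Problem \eqref{QCP} has a maximal solution
\[
u=u(\cdot;u_0)\in C^1\big((0,t^+),E_0\big)\cap C\big((0,t^+),E_1\big)\cap C\big([0,t^+),O_X\big)\,,
\]
where $t^+=t^+(u_0)\in(0,\infty]$. There is $y\in\kG$ with $t^{\xi-\beta}y(t)\to0$ as $t\to0$ such that $\|u(t)\|_\xi+t^{1-\xi}\|u(t)\|_1\le y(t)$ for small $t>0$.
\item[\bf(ii)] {\bf(Uniqueness)} If $\wt u$ is a solution on $(0,T]$ and $\wt u(t_n)\to u_0$ in $X$ for some sequence $t_n\to0$, then $T<t^+$ and $\wt u=u$ on $(0,T]$.
\item[\bf(iii)] {\bf(Continuous dependence)} The solutions form a semiflow on $O_X$.
\item[\bf(iv)] {\bf(Blow-up)} If $t^+<\infty$, then $u(t)$ has no cluster point in $O_X$ as $t\nearrow t^+$. In particular, orbits that are relatively compact in $O_X$ are global.
\end{itemize}
\end{thm}

The space $X$ cannot be enlarged by a single element. To show this we assume
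\begin{equation}\label{ND}
\liminf_{t\to0}\,t\,\|A_0e^{tA_0}\|_{\kL(E_0)}>0\,.
\end{equation}
By the spectral inclusion theorem, \eqref{ND} holds if, for some $c>1$ and all large $R$, the spectrum of $A_0$ meets the annulus $R\le|z|\le cR$. This is the case for the Laplacian on $\R^n$ and on smooth bounded domains.

\begin{thm}\label{T2}
Let $0<\gamma<\xi<1$, let $g$ be any convex function as above, and assume \eqref{ND}. Let $u_0\in E_0$ satisfy $\phi_{u_0}\notin\kG$.
\begin{itemize}
\item[\bf(a)] There are $N\ge1$ and $f:E_\xi\to E^0_{\gamma,\infty}$ with
\begin{equation}\label{Lip}
\|f(w)-f(v)\|_{\gamma,\infty}\le\frac{g(Nr)}r\,\|w-v\|_\xi\,,\qquad r=1+\|w\|_\xi+\|v\|_\xi\,,
\end{equation}
such that, for every $T>0$, the equation $u'=A_0u+f(u)$ has no solution on $(0,T]$ with $u(t)\to u_0$ in $E_0$ as $t\to0$.
\item[\bf(b)] If $g$ satisfies $(G_p)$ for some $p>k$, then $f$ can be chosen with values in $E_{\gamma,1}$ and with \eqref{Lip} in the norm of this space, hence of any $E_\gamma$.
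\end{itemize}
\end{thm}

Thus, if $\beta\ne\gamma$ and \eqref{ND} holds, then \emph{$u_0\in O_\beta$ admits a local solution for all $(A,f)$ obeying \eqref{ASS} if and only if $u_0\in X$}. In the following cases the criterion takes a simple form.

\begin{cor}\label{C1}
{\bf(a)} If $g$ satisfies $(G_p)$ for some $p>k$, then $X$ consists of all $x\in E_\beta$ with $\phi_x(t)=o(Y(t))$ as $t\to0$. For $q>k$ and $\alpha:=(q\xi-1-\gamma)/(q-1)$ we have in particular:
\begin{itemize}
\item If $g(r)=r^q$, then $X=E_\beta\cap E^0_{\alpha,\infty}$.
\item If $g(r)=r^q(\log r)^b$ for large $r$, then $Y(t)\asymp t^{\alpha-\xi}|\log t|^{-b/(q-1)}$ as $t\to0$.
\item If $g(r)=\exp(r^\kappa)-1$ with $\kappa\ge1$, then $Y(t)\asymp|\log t|^{1/\kappa}$ as $t\to0$. Moreover, $X$ contains $E_{\xi,\kappa/(\kappa-1)}$ if $\kappa>1$ and $E^0_{\xi,\infty}$ if $\kappa=1$.
\end{itemize}

{\bf(b)} If $g(r)=r^k$, then $X$ consists of all $x\in E_\beta$ with
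\[
\lim_{t\to0}|\log t|^{1/(k-1)}\int_0^t\phi_x(s)^k\,\rd s=0\,.
\]

{\bf(c)} If $\Gamma$ is bounded, then $X$ consists of all $x\in E_\beta$ with $\int_0^1g(\lambda\phi_x)\,\rd s<\infty$ for all $\lambda>0$. For $g(r)=r^q$ with $1/\xi<q<k$ this is $E_\beta\cap E_{\xi-1/q,q}$.
\end{cor}

Condition \eqref{crit} forces $q>k$. So \cite[Theorem~1.2]{MRW} belongs to the first case of (a), where it can be strengthened as follows.

\begin{cor}\label{C2}
Assume \eqref{AS2}, \eqref{AS3}, and \eqref{crit}. For arbitrary admissible functors, \eqref{QCP} generates a semiflow on $O_\alpha$. Its solutions belong to $C^{\alpha-\beta}([0,t^+),E_\beta)$, satisfy $t^{\xi-\alpha}\|u(t)\|_\xi\to0$ as $t\to0$, and are unique among all solutions that are continuous in $E_\alpha$ at $t=0$. Relatively compact orbits are global. If \eqref{ND} holds, then $E^0_{\alpha,\infty}$ is exactly the set of $u_0\in E_\beta$ for which $u'=A_0u+f(u)$, $u(0)=u_0$, is locally solvable for all $f:E_\xi\to E_\gamma$ satisfying \eqref{AS3}.
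\end{cor}

\begin{rem}
Without \eqref{AS4} the conclusion of Theorem~\ref{T1} may fail, because $X$ may then depend on the generator, see Example~\ref{Ex3}. For powers $q\le1/\xi$ nothing is lost: replacing $q$ by a number slightly above $1/\xi$ gives $X=E_\beta$. The optimality refers to the class of all $f$ of growth $g$, and a particular $f$ may admit more initial values. The endpoints $\gamma=0$ and $\xi=1$ are not treated here.
\end{rem}

The proof of Theorem~\ref{T1} replaces the weight $t^{\alpha-\xi}$ of \cite{MRW} by a supersolution of a scalar Volterra inequality, which is adapted to $g$ and to the initial value. Supersolutions are a familiar tool for the heat equation \cite{We80,RS13}. An integral of the type \eqref{Gamma} governs its solvability in $L_1$ \cite{LRSV}, and the logarithm in Corollary~\ref{C1}~(b) corresponds to the one in \cite{BP85,HI18}. For the quasilinear part we freeze coefficients as in \cite{So61}. The uniqueness argument goes back to Brezis \cite{Br94}.

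Section~\ref{Sec2} deals with the space $X$. Theorem~\ref{T1} is proved in Section~\ref{Sec3}, Theorem~\ref{T2} and the corollaries in Section~\ref{Sec4}. Examples follow in Section~\ref{Sec5}.

\section{The Phase Space}\label{Sec2}

Put $E_{0,\infty}:=E_0$. For $0\le\vartheta<\theta\le1$, $t\in(0,2]$, and all $B$ in a neighborhood of $A_0$ in $\kL(E_1,E_0)$, we have
\begin{gather}
\|e^{tB}\|_{\kL(E_\vartheta)}+\|e^{tB}\|_{\kL(E_\theta)}+t^{\theta-\vartheta}\|e^{tB}\|_{\kL(E_{\vartheta,\infty},E_\theta)}\le C\,,\label{sg1}\\
t\,\|Be^{tB}\|_{\kL(E_\theta,E_\vartheta)}+\|e^{tB}-1\|_{\kL(E_\theta,E_\vartheta)}\le Ct^{\theta-\vartheta}\,.\label{sg2}
\end{gather}
Indeed, \eqref{sg1} is standard for $(\vartheta,\theta)=(0,1)$, see \cite[I.Section~1]{LQPP}. The general case follows by interpolation and the inequality $\|x\|_\theta\le C\|x\|_{\vartheta,\infty}^{1-a}\|x\|_1^a$ with $a=(\theta-\vartheta)/(1-\vartheta)$, a consequence of the reiteration theorem. Writing $Be^{tB}=e^{tB/2}Be^{tB/2}$ and integrating gives \eqref{sg2}. In particular, $\phi_x(t)\le C\phi_x(s)$ for $s\le t\le1$.

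By convexity, $g(r)/r$ is nondecreasing, $rg'(r)\le g(2r)$, and $g(r+s)\le g(2r)+g(2s)$. By \eqref{YM},
\begin{equation}\label{par}
t=Y^{-k}\,\Gamma(Y)^{-k/(k-1)}\,,\qquad M=\Gamma(Y)^{-1/(k-1)}\,.
\end{equation}
Hence $Y$ and $M$ are of class $C^1$, with $Y'<0<M'$, $Y(0+)=\infty$, and $t^\sigma\le M(t)\le1$.

\begin{lemma}\label{L1}
Let $t\in(0,1]$.
\begin{itemize}
\item[(a)] $M'(t)\le\frac{\sigma}{k-1}\,g(Y(t))$.
\item[(b)] If $1/Y(t)\le\delta\le1/2$, then $\int_0^tg(\delta Y(s))\,\rd s\le C\delta^kM(t)$.
\item[(c)] If $(G_p)$ holds for some $p>k$, then $M(t)\le Ct\,g(Y(t))$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{par}, $(k-1)M'=g(Y)\,t|Y'|/Y$. Moreover, $t|Y'|\le\sigma Y$ because $t^\sigma Y$ increases.

(b) Let $R:=Y(t)$. Fubini's theorem and \eqref{par} give
\[
\int_0^tg(\delta Y(s))\,\rd s=tg(\delta R)+\int_R^\infty\delta g'(\delta r)\,r^{-k}\,\Gamma(r)^{-k/(k-1)}\,\rd r\,.
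\]
Integrating in \eqref{Gamma} only over $[\delta R,2\delta R]$ shows that $\Gamma(R)\ge2^{-1-k}g(\delta R)(\delta R)^{-k}$. So the first term is at most $2^{1+k}\delta^kM(t)$. In the second term we use $\delta rg'(\delta r)\le g(2\delta r)$ and substitute $s=2\delta r$. Since $\Gamma(r)\ge\max\{\Gamma(s),\Gamma(R)\}$, it is at most
\[
(2\delta)^k\int_{2\delta R}^\infty\frac{\Gamma'(s)\,\rd s}{\max\{\Gamma(s),\Gamma(R)\}^{k/(k-1)}}\le k(2\delta)^k\,\Gamma(R)^{-1/(k-1)}=k(2\delta)^kM(t)\,.
\]

(c) Here $\Gamma(r)\le Cg(r)r^{-k}$ for $r\ge1$, and the claim follows from \eqref{par}.
\end{proof}

By (b), every $y\in C((0,1])$ with $y=o(Y)$ as $t\to0$ belongs to $\kG$.

\begin{lemma}\label{L2}
\begin{itemize}
\item[(a)] If $\sum_n\|y_n\|_\kG<\infty$ and $y:=\sum_n|y_n|$ is continuous, then $y\in\kG$ and $\|y\|_\kG\le\sum_n\|y_n\|_\kG$.
\item[(b)] Let $y\in\kG$. If $x_n\to0$ in $E_\beta$ and $\phi_{x_n}\le y$, then $x_n\to0$ in $X$.
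\item[(c)] $X$ is a Banach space, $E_\xi\hookrightarrow X$, and $E_1$ is dense in $X$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By convexity and monotone convergence, $z:=\sum_{n>m}|y_n|$ satisfies $\int_0^tg(\lambda z)\,\rd s\le\lambda\nu M(t)$ if $\nu:=\sum_{n>m}\|y_n\|_\kG\le1/\lambda$. Since $\nu\to0$ as $m\to\infty$ and finite sums lie in $\kG$, the claim follows.

(b) Given $\lambda$, the bound $\int_0^tg(\lambda\phi_{x_n})\,\rd s\le M(t)$ holds for $t\le t_\lambda$ and all $n$ by \eqref{G}. For $t\ge t_\lambda$ it holds for large $n$ by dominated convergence, as $\phi_{x_n}\to0$ pointwise.

(c) By (a), absolutely convergent series in $X$ converge. Constants belong to $\kG$, so $E_\xi\hookrightarrow X$. For $x\in X$ we have $e^{sA_0}x\to x$ in $X$ as $s\to0$ by (b).
\end{proof}

We now pass from $\phi_x$ to a monotone quantity. Fix $\eta\in(0,\min\{\beta,\gamma\})$, with $\xi-\eta>1/p$ in case (Q). For $x\in E_\beta$ and $t\in(0,1]$ put
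\[
\psi_x(t):=\begin{cases}\sup\{\phi_x(s):t/2\le s\le1\}&\text{in case (S)}\,,\\[2pt]
\inf\{\|x_1\|_\xi+t^{\eta-\xi}\|x_0\|_\eta:x=x_0+x_1\}&\text{in case (Q)}\,.\end{cases}
\]
If both cases apply, either may be used throughout. The function $\psi_x$ is continuous, nonincreasing, and a seminorm with respect to $x$. In case (Q), $t^{\xi-\eta}\psi_x(t)$ is nondecreasing. From \eqref{sg1}, \eqref{sg2}, the choice $x_1=e^{tA_0}x$, and the density of $E_1$ in $E_\beta$ we get
\begin{equation}\label{psi}
\phi_x\le C\psi_x\,,\qquad t^{\xi-\beta}\psi_x(t)\le C\|x\|_\beta\,,\qquad\lim_{t\to0}t^{\xi-\beta}\psi_x(t)=0\,.
\end{equation}

\begin{lemma}\label{L3}
If $x\in X$, then $\psi_x\in\kG$ and $\|\psi_x\|_\kG\le C\|\phi_x\|_\kG$. Consequently, in case (Q) the space $X$ is independent of $A_0$ up to equivalent norms.
\end{lemma}

\begin{proof}
Since $t\le M(t)$ and $t=o(M(t))$, it suffices by homogeneity and convexity to find $c,C>0$ such that
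\begin{equation}\label{Hardy}
\int_0^tg(c\psi_x)\,\rd s\le Ct+2\int_0^tg(\phi_x)\,\rd s\,,\qquad x\in X\,.
\end{equation}
In case (S) this follows from $\psi_x(s)\le C\phi_x(s/2)$. In case (Q) we choose $x_1=e^{sA_0}x$ and $x_0=-\int_0^sA_0e^{\tau A_0}x\,\rd\tau$. By \eqref{sg2} and the quasi-monotonicity of $\phi_x$,
\[
\psi_x(s)\le C\int_0^1\tau^{\xi-\eta-1}\phi_x(s\tau/2)\,\rd\tau\,.
\]
Let $a:=\xi-\eta-1/p>0$. Condition $(G_p)$ implies $g(\tau^{1/p}r)\le\tau g(r)+g(r_0)$ for $\tau\le1$. Jensen's inequality for the measure $a\tau^{a-1}\rd\tau$ therefore yields
\[
g(c\psi_x(s))\le g(r_0)+\int_0^1a\tau^ag\big(\phi_x(s\tau/2)\big)\,\rd\tau\,.
\]
Integration over $s\in(0,t)$ gives \eqref{Hardy}.
\end{proof}

We call a nonincreasing $y\in\kG$ with $y\ge1$ a \emph{majorant} if, as $t\to0$,
\begin{equation}\label{maj}
y(t)\to\infty\,,\qquad t^{\xi-\beta}y(t)\to0\,,\qquad\int_0^tg(\lambda y)\,\rd s=o\big(t^\sigma y(t)\big)\quad\text{for all $\lambda>0$}\,,
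\end{equation}
and if, in case (Q), $t^{\xi-\eta}y(t)$ is nondecreasing. The next lemma is the place where condition \eqref{G} is used.

\begin{lemma}\label{L4}
Let $0\le\psi\in\kG$ be nonincreasing with $t^{\xi-\beta}\psi(t)\to0$ as $t\to0$. In case (Q) assume also that $t^{\xi-\eta}\psi(t)$ is nondecreasing. Then there is a majorant $y\ge\psi$.
\end{lemma}

\begin{proof}
Set $a_j(t):=M(t)^{-1}\int_0^tg(j\psi)\,\rd s$ and $a:=\sum_{j\ge1}2^{-j}a_j/(1+\sup a_j)$. Then $a$ is bounded and $a(0+)=0$. So there is a continuous, concave, increasing function $\omega$ on $[0,1]$ with $\omega(0)=0$ and
\[
\delta(t):=\omega(1/Y(t))\ge Y(t)^{-1/2}+a(t)^{1/2}\,.
\]
The function $\delta$ increases and $\delta(0+)=0$. The function $z:=\delta Y\ge Y^{1/2}$ is nonincreasing because $\omega$ is concave, while $t^\sigma z=\delta M$ increases. For $\lambda\ge1$ and small $t$, the choice of $\delta$ and Lemma~\ref{L1}~(b) give
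\[
\int_0^tg(\lambda\psi)\,\rd s\le C_\lambda\delta(t)^2M(t)\,,\qquad\int_0^tg(\lambda z)\,\rd s\le\int_0^tg\big(\lambda\delta(t)Y(s)\big)\,\rd s\le C_\lambda\delta(t)^kM(t)\,.
\]
Both bounds are $o(t^\sigma z(t))$. Hence $y_1:=\psi+z$ has all properties of a majorant, except possibly the second one in \eqref{maj}. If $\beta\le\gamma$, then $t^{\xi-\beta}z\le\delta M\to0$, and we take $y:=y_1$.

If $\beta>\gamma$, let $\wt\psi(t):=\psi(t)+t^{(\beta-\xi)/2}$ and
\[
y_2(t):=\sup_{0<\tau\le1}\tau^{\xi-\beta}\,\wt\psi(\tau t)\,,\qquad y:=\min\{y_1,y_2\}\,.
\]
Then $y_2\ge\wt\psi$ is continuous and nonincreasing, and $t^{\xi-\beta}y_2(t)$ is nondecreasing with limit $0$ at $t=0$. Since $tg(\lambda y_1(t))\le\int_0^tg(\lambda y_1)\,\rd s$, we have
\[
g(\lambda y)/y\le g(\lambda y_1)/y_1=o(t^{\sigma-1})\,.
\]
Therefore
\[
\int_0^tg(\lambda y)\,\rd s\le o(1)\,t^{\xi-\beta}y_2(t)\int_0^ts^{\beta-\gamma-1}\,\rd s=o\big(t^\sigma y_2(t)\big)\,.
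\]
The same integral is $o(t^\sigma y_1(t))$ because $y\le y_1$. So $y$ is a majorant.
\end{proof}

\section{The Quasilinear Problem: Proof of Theorem~\ref{T1}}\label{Sec3}

Fix $\zeta\in(\xi,1)$. Since $(A,f)\in C^{1-}(O_\xi,\kH(E_1,E_0)\times E_{\gamma/2})$, the following facts are provided by \cite[Theorem~1.1]{MW20}, see also \cite[Section~12]{Am93}.
\begin{itemize}
\item[(A1)] Each $x\in O_\zeta$ has a maximal solution $u(\cdot;x)\in C([0,t^+(x)),O_\zeta)$. These solutions form a semiflow on $O_\zeta$, and relatively compact orbits are global.
\item[(A2)] If $x\in O_1$, then $u(\cdot;x)\in C([0,t^+(x)),E_1)\cap C^1([0,t^+(x)),E_0)$, and it is the only solution in this class.
\end{itemize}
We shall estimate these solutions in terms of a majorant and then pass to the limit.

If $\kA:[0,T]\to\kH(E_1,E_0)$ is H\"older continuous, it has a parabolic evolution operator $U$, which is bounded in $\kL(E_0)$ and $\kL(E_1)$ and satisfies $\|U(t,s)\|_{\kL(E_0,E_1)}\le C_\kA/(t-s)$, see \cite[II.Sections~4.4 and~5.1]{LQPP}. Hence $U$ obeys the analogue of \eqref{sg1}, with a constant depending on $\kA$. We need constants that depend only on a scale invariant modulus of continuity. Put $\rho:=(1-\beta)/2$.

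\begin{lemma}\label{L5}
There are $\e,C>0$ with the following property. Let $T\le1$, and let $\kA:[0,T]\to\kL(E_1,E_0)$ be H\"older continuous with
\[
\|\kA(t)-A_0\|\le\e\,,\qquad\|\kA(t)-\kA(s)\|\le\e(1-s/t)^\rho\,,\qquad0\le s<t\le T\,.
\]
Then, for $\theta\in\{\beta,\xi\}$ and $0\le s<t\le T$,
\begin{align}
\|U(t,s)\|_{\kL(E_\theta)}&\le C\,,\label{U1}\\
\|U(t,s)\|_{\kL(E_0,E_\theta)}&\le C(t-s)^{-\theta}(t/s)^{\eta/2}\quad\text{if $s>0$}\,.\label{U2}
\end{align}
Moreover, if $\vartheta<\theta$ both belong to $\{\eta,\gamma,\beta,\xi,1\}$, then
\begin{equation}\label{U3}
\|U(t,s)\|_{\kL(E_{\vartheta,\infty},E_\theta)}\le C(t-s)^{\vartheta-\theta}\,.
\end{equation}
\end{lemma}

\begin{proof}
For small $\e$, \eqref{sg1} applies to each $B=\kA(t)$. Let $\|x\|_{\vartheta,\infty}\le1$ and $S:=\sup_{s<t}(t-s)^{1-\vartheta}\|U(t,s)x\|_1<\infty$. In
\[
U(t,s)x=e^{(t-s)\kA(t)}x+\int_s^te^{(t-\tau)\kA(t)}\big(\kA(\tau)-\kA(t)\big)U(\tau,s)x\,\rd\tau
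\]
the integrand is bounded in $E_1$ by $C\e S(t-s)^{-\rho}(t-\tau)^{\rho-1}(\tau-s)^{\vartheta-1}$. So $S\le C+C\e S$, and \eqref{U3} with $\theta=1$ follows for small $\e$. Consequently,
\[
U(t,s)x-e^{(t-s)A_0}x=\int_s^te^{(t-\tau)A_0}\big(\kA(\tau)-A_0\big)U(\tau,s)x\,\rd\tau
\]
is bounded in $E_\theta$ by $C(t-s)^{\vartheta-\theta}$ whenever $\vartheta\le\theta<1$. This gives \eqref{U1} and the rest of \eqref{U3}.

Now let $S<\infty$ be the best constant in \eqref{U2}. The identity
\[
U(t,s)=e^{(t-s)\kA(s)}+\int_s^tU(t,\tau)\big(\kA(\tau)-\kA(s)\big)e^{(\tau-s)\kA(s)}\,\rd\tau
\]
yields $S\le C+C\e S\sup_{s<t}I(t,s)$, where
\[
I(t,s):=\int_s^t\Big(\frac{t-s}{t-\tau}\Big)^\theta\Big(\frac s\tau\Big)^{\eta/2}\frac{(\tau-s)^{\rho-1}}{\tau^\rho}\,\rd\tau\,.
\]
The part $\tau\le(s+t)/2$ is at most $2\int_1^\infty r^{-\rho-\eta/2}(r-1)^{\rho-1}\,\rd r<\infty$. On the remaining part the last factor is at most $2/(t-s)$, so it contributes at most $2/(1-\theta)$. This proves \eqref{U2} for small $\e$.
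\end{proof}

\begin{prop}\label{P1}
Assume \eqref{ASS}. Let $\bar u\in O_\beta$ and let $y$ be a majorant. There are $R_0,T,C>0$ and a closed ball $\B\subset O_\beta$ of $E_\beta$ with the following property. If $x\in E_1$ satisfies $\|x-\bar u\|_\beta\le R_0$ and $\psi_x\le y$, then $t^+(x)>T$, and $u:=u(\cdot;x)$ satisfies
\begin{equation}\label{bounds}
u(t)\in\B\,,\qquad\|u(t)\|_\xi+t^{1-\xi}\|u(t)\|_1\le Cy(t)\,,\qquad\phi_{u(t)}\le Cy\ \text{ on $(0,1]$}
\end{equation}
for $t\in(0,T]$. If $\wt x$ is another such initial value and $w:=u-u(\cdot;\wt x)$, then
\begin{equation}\label{stab}
\sup_{0<t\le T}\Big(\|w(t)\|_\beta+\frac{\|w(t)\|_\xi}{y(t)}\Big)\le C\Big(\|x-\wt x\|_\beta+\sup_{0<t\le1}\frac{\psi_{x-\wt x}(t)}{y(t)}\Big)\,.
\end{equation}
Here $\phi$ is formed with $A_0=A(\bar u)$, which by Lemma~\ref{L3} does not change $X$.
\end{prop}

\begin{proof}
{\bf(i) Preliminaries.} Choose $R>0$ such that $\B:=\bar\B_{E_\beta}(\bar u,R)\subset O_\beta$ and $A$ has a Lipschitz constant at most $\e/R$ on $\B$, with $\e$ from Lemma~\ref{L5}. In case (Q), by \eqref{U1} and \eqref{U3}, there is $C_0\ge1$ such that every $U$ as in that lemma satisfies
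\begin{equation}\label{C0}
\|U(t,0)v\|_\xi+t^{1-\xi}\|U(t,0)v\|_1\le C_0\psi_v(t)\,,\qquad v\in E_\beta\,.
\end{equation}
In case (S) only $U(t,s)=e^{(t-s)A_0}$ occurs, and \eqref{C0} follows from \eqref{sg1}. With $b:=\max\{\beta-\gamma,0\}$, the definition of $F$ implies
\begin{equation}\label{Fb}
\|U(t,s)\|_{\kL(F,E_\beta)}+\|e^{(t-s)A_0}\|_{\kL(F,E_\beta)}\le C(t-s)^{-b}\,.
\end{equation}
We use \eqref{AS3}, also with a fixed element of $\B\cap E_\xi$, and recall that $y\ge1$ and that $g(r)/r$ is nondecreasing. This gives $\lambda>0$ such that $h:=g(\lambda y)$ satisfies
\begin{equation}\label{fh}
\|f(v)\|_F\le h(t)\,,\qquad\|f(v)-f(\wt v)\|_F\le h(t)\Big(\|v-\wt v\|_\beta+\frac{\|v-\wt v\|_\xi}{y(t)}\Big)
\end{equation}
for all $v,\wt v\in\B$ with $\|v\|_\xi,\|\wt v\|_\xi\le3C_0y(t)$. Let $m(t):=\int_0^th\,\rd s$. As $h$ is nonincreasing, $th(t)\le m(t)$, and Chebyshev's integral inequality gives
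\begin{equation}\label{Cheb}
\int_0^t(t-s)^{-a}h(s)\,\rd s\le\frac{t^{-a}m(t)}{1-a}\,,\qquad0\le a<1\,.
\end{equation}
By \eqref{maj},
\[
\delta_T:=\sup_{0<t\le T}\Big(t^{\xi-\beta}y(t)+t^{-b}m(t)+\frac{m(t)}{t^\sigma y(t)}\Big)\longrightarrow0\quad\text{as $T\to0$}\,.
\]
Below, $R_0<R/8$ and $T\le1$ are chosen small, independently of $x$.

\medskip\noindent{\bf(ii) A priori bounds.} Let $T'\le T$ with $T'<t^+(x)$, and suppose that
\begin{equation}\label{boot}
\|u(t)\|_\xi\le3C_0y(t)\,,\qquad u(t)\in\B\,,\qquad\|u(t)-u(s)\|_\beta\le R(1-s/t)^\rho
\end{equation}
for $0\le s<t\le T'$. Then Lemma~\ref{L5} applies to $\kA=A(u(\cdot))$, and
\[
u(t)=U(t,0)x+\int_0^tU(t,s)f(u(s))\,\rd s\,.
\]
From \eqref{U3}, \eqref{C0}, \eqref{fh}, and \eqref{Cheb} we infer
\begin{equation}\label{b1}
\|u(t)\|_\xi+t^{1-\xi}\|u(t)\|_1\le C_0y(t)+Ct^{-\sigma}m(t)\le(C_0+C\delta_T)y(t)\le2C_0y(t)\,.
\end{equation}
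Next we use
\begin{equation}\label{Duh}
u(t)=e^{(t-s)A_0}u(s)+\int_s^te^{(t-\tau)A_0}\big[(A(u(\tau))-A_0)u(\tau)+f(u(\tau))\big]\,\rd\tau\,.
\end{equation}
By \eqref{b1} we have $\|u(\tau)\|_1\le2C_0\delta_T\tau^{\beta-1}$. Taking $s=0$ and using \eqref{Fb} and \eqref{Cheb}, we obtain
\begin{equation}\label{b2}
\|u(t)-\bar u\|_\beta\le CR_0+\|e^{tA_0}\bar u-\bar u\|_\beta+C\delta_T\le R/8\,.
\end{equation}
For $t/2\le s<t$ we deduce from \eqref{Duh}, \eqref{sg2}, and $sh(s)\le m(s)$ that
\[
\|u(t)-u(s)\|_\beta\le C\delta_T(t-s)^{1-\beta}s^{\beta-1}+C(t-s)^{1-b}h(s)\le C\delta_T(1-s/t)^{1-\beta}\,.
\]
For $s\le t/2$ we use \eqref{b2}. In both cases
\begin{equation}\label{b3}
\|u(t)-u(s)\|_\beta\le\frac R2(1-s/t)^\rho\,.
\end{equation}

By (A2) and interpolation, $u\in C^{2\rho}([0,T'],E_\beta)$ for each $T'<t^+(x)$. Hence $\|u(t)-u(s)\|_\beta(1-s/t)^{-\rho}$ extends continuously by $0$ to $s=t$, including $s=t=0$. Also $\|u(t)\|_\xi/y(t)\to0$ as $t\to0$. So \eqref{boot} holds for small $T'$. Since \eqref{b1}, \eqref{b2}, and \eqref{b3} improve \eqref{boot} strictly, they hold for all $t\le T$ with $t<t^+(x)$.

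If $t^+(x)\le T$, then $u$ is bounded in $E_1$ and Lipschitz continuous in $E_0$ near $t^+(x)$. It therefore converges in $E_\zeta$ to a point of $\B$, contrary to (A1). Thus $t^+(x)>T$.

\medskip\noindent{\bf(iii) The bound for $\phi_{u(t)}$.} For $s\le t$ we have $\phi_{u(t)}(s)\le C\|u(t)\|_\xi\le Cy(s)$. For $t<s\le1$ we apply $e^{sA_0}$ to \eqref{Duh} with initial time $0$ and get
\[
\phi_{u(t)}(s)\le C\phi_x(s)+Cs^{-\xi}\int_0^s\tau^{\xi-1}y(\tau)\,\rd\tau+Cs^{-\sigma}m(s)\le Cy(s)\,.
\]
Here the integral term is present only in case (Q), where $\tau^{\xi-\eta}y(\tau)$ is nondecreasing. This completes \eqref{bounds}.

\medskip\noindent{\bf(iv) Stability.} With $\wt u:=u(\cdot;\wt x)$ and $U$ as in (ii),
\[
w(t)=U(t,0)(x-\wt x)+\int_0^tU(t,s)\big[(A(u)-A(\wt u))\wt u+f(u)-f(\wt u)\big](s)\,\rd s\,.
\]
Let $d_\beta:=\sup\|w\|_\beta$ and $d_\xi:=\sup\|w\|_\xi/y$ on $(0,T]$; both are finite. The term containing $A$ vanishes in case (S). In case (Q), by \eqref{U2} and \eqref{b1}, its norm in $E_\theta$ for $\theta\in\{\beta,\xi\}$ is at most
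\[
Cd_\beta\int_0^t(t-s)^{-\theta}(t/s)^{\eta/2}s^{\xi-1}y(s)\,\rd s\le Cd_\beta\,t^{\xi-\theta}y(t)\,,
\]
again because $s^{\xi-\eta}y(s)$ is nondecreasing. Together with \eqref{U1}, \eqref{U3}, and \eqref{C0}--\eqref{Cheb} we arrive at
\begin{align*}
d_\beta&\le C\|x-\wt x\|_\beta+C\delta_T(d_\beta+d_\xi)\,,\\
d_\xi&\le C\sup\psi_{x-\wt x}/y+Cd_\beta+C\delta_T(d_\beta+d_\xi)\,.
\end{align*}
Inserting the first inequality into the second and decreasing $T$ gives \eqref{stab}.
\end{proof}

\subsection*{Proof of Theorem~\ref{T1}}

\noindent{\bf(i) Existence.} Let $(x_n)$ be any sequence in $O_1$ with
\begin{equation}\label{fast}
\|x_n-u_0\|_X\le4^{-n}\,.
\end{equation}
Such sequences exist by Lemma~\ref{L2}~(c). By \eqref{psi} and Lemmas~\ref{L2}~(a) and~\ref{L3}, the function
\[
\psi:=\psi_{u_0}+\sum_n2^n\psi_{x_n-u_0}
\]
satisfies the hypotheses of Lemma~\ref{L4}. Let $y\ge\psi$ be a majorant. Then $\psi_{x_n}\le y$ and $\psi_{x_n-x_j}\le(2^{-n}+2^{-j})y$. So Proposition~\ref{P1} with $\bar u=u_0$ applies to $u_n:=u(\cdot;x_n)$ for large $n$.

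By \eqref{stab}, $(u_n)$ converges in $C([0,T],E_\beta)$ to some $u$ with $u(0)=u_0$ and values in $\B$. By the $E_1$-bound in \eqref{bounds} and interpolation, it also converges in $C([s,T],E_\zeta)$ for each $s>0$. Now (A1) shows that $u(s+\cdot)=u(\cdot;u(s))$ on $[0,T-s]$. Hence $u$ is a solution on $(0,T]$.

The bounds \eqref{bounds} carry over to $u$. For the $E_1$-norm this follows from $u(t)\in E_1$ and
\[
\|A_0u(t)\|_0=\lim_{\tau\to0}\tau^{-1}\|(e^{\tau A_0}-1)u(t)\|_0\le C\sup_n\|u_n(t)\|_1\,.
\]
Since all $\phi_{u_n(t)}$ and $\phi_{u(t)}$ are dominated by $Cy$, Lemma~\ref{L2}~(b) gives $u\in C([0,T],X)$ and
\begin{equation}\label{conv}
u(\cdot;x_n)\to u\quad\text{in $C([0,T],X)$ and in $C([s,T],E_\zeta)$ for each $s>0$}\,.
\end{equation}
We continue $u$ maximally by means of (A1). This proves (i), with $Cy$ in place of $y$.

\medskip\noindent{\bf(ii) Uniqueness.} Let $u$ be the solution just constructed and let $\wt u$ be as in the statement. We interlace subsequences of $u(t_n)$ and $\wt u(t_n)$ to obtain a sequence in $O_1$ satisfying \eqref{fast}. By (A2), the corresponding solutions extend the translates $u(t_n+\cdot)$ and $\wt u(t_n+\cdot)$. By step (i) they have a common limit. So $\wt u=u$ near $t=0$, and (A1) and (A2) give the claim.

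\medskip\noindent{\bf(iii) Continuous dependence.} Let $v_n\to u_0$ in $O_X$ and $t_*<t^+(u_0)$. It suffices to show that, along a subsequence, $t^+(v_n)>t_*$ and $u(\cdot;v_n)\to u(\cdot;u_0)$ in $C([0,t_*],X)$. Choose $0<s_n<\min\{1/n,t^+(v_n)\}$ such that
\[
\|u(s;v_n)-v_n\|_X\le1/n\,,\qquad0\le s\le s_n\,.
\]
A subsequence of $x_n:=u(s_n;v_n)\in O_1$ satisfies \eqref{fast}. By (ii), the limit in \eqref{conv} is $u(\cdot;u_0)$. Since $s_n\to0$, we obtain $u(\cdot;v_n)\to u(\cdot;u_0)$ in $C([0,T],X)$ and $u(T;v_n)\to u(T;u_0)$ in $E_\zeta$. For $t\ge T$ the claim follows from (A1) and $E_\zeta\hookrightarrow X$.

\medskip\noindent{\bf(iv) Blow-up.} Suppose that $t_n\nearrow t^+<\infty$ and $u(t_n)\to x$ in $O_X$. Then (iii) gives $\liminf t^+(u(t_n))\ge t^+(x)>0$. This contradicts $t^+(u(t_n))=t^+-t_n\to0$.\qed

\section{Optimality: Proof of Theorem~\ref{T2} and of the Corollaries}\label{Sec4}

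As there is no order structure, we construct functionals on which the nonlinearity acts with a definite sign. In this section $\e:=\min\{\gamma,\sigma\}/2$.

\begin{lemma}\label{L6}
Assume \eqref{ND} and let $u_0\in E_0$. There are constants $L>1$, $c_1,t_0\in(0,1/2]$, $C_1>0$, and vectors $e_j\in E_1$, $j\ge0$, with
\begin{equation}\label{ej}
\|e_j\|_0+t_j\|e_j\|_1\le C_1\,,\qquad t_j:=t_0L^{-j}\,,
\end{equation}
such that the following holds. Let $h_j:[1,\infty)\to[0,\infty)$ be continuous with $h_i\le L^{\e|i-j|}h_j$ for all $i,j$, and put
\begin{equation}\label{fdef}
f(v):=\sum_{j\ge0}h_j(1+\|v\|_\xi)\,t_j^\gamma e_j\,.
\end{equation}
Let $u$ solve $u'=A_0u+f(u)$ on $(0,T]$ with $u(t)\to u_0$ in $E_0$, and set $\varrho:=1+\|u\|_\xi$. Then, for $j\ge0$ and $0<t\le\min\{T,c_1t_j\}$,
\begin{equation}\label{low}
t_j^{-\sigma}\int_0^th_j(\varrho(s))\,\rd s\le C_1\varrho(t)\,,\qquad\phi_{u_0}(2t)\le C_1\varrho(t)\,.
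\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ND} there is $t_0$ such that for each $\tau\le t_0$ we find $x_\tau\in E_0$ with $\|x_\tau\|_0\le C$ and a real-linear functional $\ell_\tau$ on $E_0$ of norm at most $1$ with $\ell_\tau(\tau A_0e^{3\tau A_0}x_\tau)=1$. For $\tau=t_j$, with $L$ still to be chosen, put
\[
e_j:=e^{\tau A_0}x_\tau\,,\qquad\ell_{j,s}(v):=\ell_\tau\big(\tau A_0e^{(2\tau-s)A_0}v\big)\,,\quad0\le s\le\tau\,.
\]
Changing the signs of both $x_\tau$ and $\ell_\tau$ if necessary, we may assume that $\ell_{j,0}(u_0)\ge0$. With constants independent of $L$, we have \eqref{ej} and
\[
|\ell_{j,s}(v)|\le C\min\{\|v\|_0,\,t_j\|v\|_1,\,t_j^\xi\|v\|_\xi\}\,,\qquad\ell_{j,0}(e_j)=1\,,\qquad|\partial_s\ell_{j,s}(e_j)|\le C/t_j\,.
\]
So there is $c_1$ such that $\ell_{j,s}(e_j)\ge3/4$ for $s\le c_1t_j$. Moreover, since $\sigma<1-\gamma$,
\[
t_i^\gamma|\ell_{j,s}(e_i)|\le Ct_i^\gamma\min\{1,t_j/t_i\}\le Ct_j^\gamma L^{-2\e|i-j|}\,.
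\]
For $s\le\min\{T,c_1t_j\}$ and a sufficiently large $L$ we conclude that
\[
\frac{\rd}{\rd s}\,\ell_{j,s}(u(s))=\ell_{j,s}\big(f(u(s))\big)\ge t_j^\gamma h_j(\varrho(s))\Big(\frac34-C\sum_{n\ge1}L^{-\e n}\Big)\ge\frac12\,t_j^\gamma h_j(\varrho(s))\,.
\]
Integrating and using $\ell_{j,0}(u_0)\ge0$ gives the first estimate in \eqref{low}.

For the second one we may assume $c_1t_{j+1}<t\le c_1t_j$. For $s\le t$,
\[
t_i^\gamma\|e^{(2t-s)A_0}e_i\|_\xi\le Ct_i^\gamma\min\{t_i^{-\xi},t_j^{-\xi}\}\le Ct_j^{-\sigma}L^{-2\e|i-j|}\,,
\]
so $\|e^{(2t-s)A_0}f(u(s))\|_\xi\le Ct_j^{-\sigma}h_j(\varrho(s))$. The claim now follows from the first estimate and
\[
e^{2tA_0}u_0=e^{tA_0}u(t)-\int_0^te^{(2t-s)A_0}f(u(s))\,\rd s\,.\qedhere
\]
\end{proof}

By \eqref{ej}, the $K$-functional of $(E_0,E_1)$ satisfies $K(t,e_j)\le C_1\min\{1,t/t_j\}$. Hence, for scalars $a_j$,
\begin{equation}\label{syn}
\Big\|\sum_ja_jt_j^\gamma e_j\Big\|_{\gamma,\infty}\le C\sup_j|a_j|\,,\qquad\Big\|\sum_ja_jt_j^\gamma e_j\Big\|_{\gamma,1}\le C\sum_j|a_j|\,.
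\end{equation}

\subsection*{Proof of Theorem~\ref{T2}}
Write $\phi:=\phi_{u_0}$.

\medskip\noindent{\bf(a)} Let $N\ge1$. Choose a nondecreasing sequence $1\le r_j\to\infty$ so slowly increasing that $r_{j+1}\le L^\e r_j$ and $t_j^{1-\sigma}g(Nr_j)\to0$. Define $f$ by \eqref{fdef} with
\[
h_j(r):=g(Nr)\min\{1,r/r_j\}\,.
\]
Then $h_j(r)\to0$ as $j\to\infty$ and $0\le h_j'(r)\le2g(2Nr)/r$. By \eqref{syn}, $f$ maps into $E^0_{\gamma,\infty}$ and satisfies \eqref{Lip} with a larger $N$.

Suppose that there is a solution, and put $m(t):=\int_0^tg(N\varrho)\,\rd s$. We have $g(Nr)\le h_j(r)+g(Nr_j)$. Using \eqref{low} with $c_1t_{j+1}<t\le c_1t_j$, we see that $m$ is finite and that $t^{-\sigma}m(t)\le C_2\varrho(t)$ on some interval $(0,T']$, where $C_2$ does not depend on $N$. With $\nu:=N/C_2$ this means
\[
m'(t)\ge g\big(\nu t^{-\sigma}m(t)\big)\,,\qquad0<t\le T'\,.
\]
Let $N$ be so large that $\nu\ge2\sigma/(k-1)$. We claim that
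\begin{equation}\label{claim}
\nu m(t)<M(t)\quad\text{for small $t$}\,.
\end{equation}
This is clear if $M(0+)>0$, so let $M(0+)=0$. At any point where $\nu m\ge M$, convexity and Lemma~\ref{L1}~(a) give
\[
m'\ge g\Big(\frac{\nu m}MY\Big)\ge\frac{\nu m}Mg(Y)\ge2m\frac{M'}M\,.
\]
Hence, once $\nu m\ge M$ holds at a time $\tau$, it persists up to $T'$, and $m/M^2$ is nondecreasing on $[\tau,T']$. Thus $m(T')\ge M(T')^2/(\nu M(\tau))$. This is impossible for small $\tau$, which proves \eqref{claim}.

From \eqref{claim} and the second estimate in \eqref{low} we get, for small $t$,
\[
\int_0^{2t}g(N\phi/C_1)\,\rd s\le2m(t)\le\frac{2C_2}N\,M(2t)\,.
\]
If there were a solution for arbitrarily large $N$, then $\phi$ would satisfy \eqref{G}. As $\phi\notin\kG$, there is no solution for large $N$.

\medskip\noindent{\bf(b)} Since $\phi\notin\kG$, there are $\delta_0>0$ and $\tau_n\to0$ with $\phi(\tau_n)\ge\delta_0Y(\tau_n)$. Write $Y_j:=Y(t_j)$. For large $n$ choose $j$ with $c_1t_j\le\tau_n/2<c_1t_{j-1}$. Then $Y_j\le CY(\tau_n)$, because $Y$ decreases and $t^\sigma Y$ increases. In the situation of Lemma~\ref{L6} we also have $C_1\varrho(s)\ge\phi(2s)\ge\phi(\tau_n)/C$ for $s\le\tau_n/2$. So there is $\delta\in(0,1)$, independent of $(h_j)$ and $u$, such that every solution satisfies
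\begin{equation}\label{start}
\varrho\ge2\delta Y_j\quad\text{on $(0,c_1t_j]$, for infinitely many $j$}\,.
\end{equation}
For $H\ge1$ define $f$ by \eqref{fdef} with
\[
h_j(r):=H\sum_{i\ge0}L^{-\e|i-j|}\,t_i^{\sigma-1}\,(r-\delta Y_i)_+\,.
\]
The sum is finite for each $r$. Let $1\le r'\le r$, and let $I$ be the largest index with $\delta Y_I<r$; we may assume that there is one. By Lemma~\ref{L1}~(c),
\[
\sum_j|h_j(r)-h_j(r')|\le CHt_I^{\sigma-1}(r-r')\le CH\frac{g(Y_I)}{Y_I}(r-r')\le CH\frac{g(r/\delta)}{r/\delta}(r-r')\,.
\]
By \eqref{syn}, $f$ maps into $E_{\gamma,1}$ and satisfies \eqref{Lip} in this norm for some $N$.

Next let $r\ge2\delta Y_j$, and let $i\ge j$ be maximal with $r\ge2\delta Y_i$. Then $r<2\delta Y_{i+1}\le2\delta L^{\sigma(i+1-j)}Y_j$. Keeping only the $i$-th term, we get
\[
h_j(r)\ge\frac H2\,L^{(1-\sigma-\e)(i-j)}\,t_j^{\sigma-1}\,r\ge cH\,t_j^{\sigma-1}\,r\Big(\frac r{2\delta Y_j}\Big)^a\,,\qquad a:=\frac{1-\sigma-\e}\sigma>0\,.
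\]
Suppose that there is a solution, and take $j$ as in \eqref{start} with $c_1t_j\le T$. Put $w(s):=\varrho(t_js)/(2\delta Y_j)$ and $W(s):=\int_0^sw^{1+a}\,\rd\tau$ for $s\in(0,c_1]$. By \eqref{low} and \eqref{start}, $w\ge\max\{1,c'HW\}$ with $c'>0$ independent of $H$. Since $W'=w^{1+a}$,
\[
c_1\le\int_0^\infty\frac{\rd W}{\max\{1,c'HW\}^{1+a}}=\frac{1+1/a}{c'H}\,.
\]
This is false for large $H$.\qed

\subsection*{Proof of Corollary~\ref{C1}}
We already know that $\phi_x=o(Y)$ implies $\phi_x\in\kG$. Conversely, let $\phi_x\in\kG$ and assume $(G_p)$ with $p>k$. For each $\lambda>0$, Lemma~\ref{L1}~(c) gives
\[
tg(\lambda\phi_x(t))\le\int_0^tg(C\lambda\phi_x)\,\rd s=o(M(t))=o\big(tg(Y(t))\big)\,.
\]
Hence $\lambda\phi_x(t)<Y(t)$ for small $t$, that is, $\phi_x=o(Y)$.

The asymptotics of $Y$ follow from \eqref{YM}, since $\Gamma(r)\asymp r^{q-k}(\log r)^b$ in the first two cases and $\log\Gamma(r)\asymp r^\kappa$ in the third. In (b) we have $\Gamma(r)=1+\log r$, so $M(t)\asymp|\log t|^{-1/(k-1)}$. In (c) we have $M\asymp1$.

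It remains to identify the interpolation spaces. By \cite[Section~2.2]{L95}, $x\in E_{\theta,\nu}$ if and only if $s^{1-\theta}\|A_0e^{sA_0}x\|_0$ lies in $L_\nu((0,1),\rd s/s)$, and $x\in E^0_{\theta,\infty}$ if and only if this function tends to $0$ as $s\to0$. Writing $e^{tA_0}x=e^{A_0}x-\int_t^1A_0e^{sA_0}x\,\rd s$ and using \eqref{sg1}, we get
\[
C^{-1}t^{1-\xi}\|A_0e^{2tA_0}x\|_0\le\phi_x(t)\le C\|x\|_0+C\int_t^1s^{-\xi}\|A_0e^{sA_0/2}x\|_0\,\rd s\,.
\]
This yields the claims on $E^0_{\alpha,\infty}$ and $E^0_{\xi,\infty}$ directly. The claim on $E_{\xi-1/q,q}$ follows by Hardy's inequality, and the one on $E_{\xi,\kappa/(\kappa-1)}$ by H\"older's inequality and density. The inclusions are continuous by the closed graph theorem.\qed

\subsection*{Proof of Corollary~\ref{C2}}
The hypotheses remain true with $(\alpha,O_\alpha)$ in place of $(\beta,O_\beta)$, and (Q) holds since $q>k>1/\xi$. For this choice $X=E_\alpha$ by Corollary~\ref{C1}~(a). So Theorem~\ref{T1} gives the semiflow, uniqueness, global existence, and $t^{\xi-\alpha}\|u(t)\|_\xi\to0$. It also gives $\|u(t)\|_1\le Ct^{\alpha-1}$ and $\|f(u(t))\|_F\le Ct^{\alpha-\gamma-1}$ for small $t$. By \eqref{Duh} and \eqref{sg2}, $\|u(t)-u(s)\|_\beta$ is therefore at most
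\[
C(t-s)^{\alpha-\beta}+C\int_s^t\big[(t-\tau)^{-\beta}(\tau-s)^{\alpha-1}+(t-\tau)^{\gamma-\beta}(\tau-s)^{\alpha-\gamma-1}\big]\,\rd\tau\,,
\]
which is $O((t-s)^{\alpha-\beta})$. The last assertion follows from Theorem~\ref{T1} with the original $\beta$ and from Theorem~\ref{T2}~(b).\qed

\begin{rem}
The uniqueness class of \cite[Theorem~1.2]{MRW} consists of solutions that are H\"older continuous in $E_\beta$ and satisfy $t^{\xi-\alpha}\|u(t)\|_\xi\to0$. By the variation-of-constants formula they are continuous in $E_\alpha$ at $t=0$, so Corollary~\ref{C2} covers them. The blow-up criteria stated there are derived from the global existence of relatively compact orbits and hence remain valid.
\end{rem}

\section{Applications of the Abstract Results}\label{Sec5}

\subsection{Example}\label{Ex1}
Let $\Omega\subset\R^n$, $n\ge2$, be a smooth bounded domain, and consider
\begin{equation}\label{PDE}
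\partial_tu=\operatorname{div}(a(u)\nabla u)+G(\nabla u)\ \text{ in $\Omega$}\,,\qquad\partial_\nu u=0\ \text{ on $\partial\Omega$}\,,\qquad u(0)=u_0\,.
\end{equation}
Here $a\in C^1(\R)$ is strictly positive with a Lipschitz continuous derivative, and for some $c>0$ and $\kappa\ge1$,
\[
|G(z)-G(z')|\le c\exp\big(c(|z|+|z'|)^\kappa\big)|z-z'|\,,\qquad z,z'\in\R^n\,.
\]
For powers $G(z)=|z|^q$ this problem is treated in the last example of \cite{MRW}, in spaces of smoothness $1+n/p-1/(q-1)$. We now reach the limiting smoothness $1+n/p$.

Let $p>2n$ and $1/2<2\tau<1-n/p$. As in \cite{MRW} we use the Bessel potential spaces with Neumann conditions
\[
E_0:=H^{-2\tau}_{p,N}(\Omega)\,,\qquad E_1:=H^{2-2\tau}_{p,N}(\Omega)\,,\qquad E_\beta:=H^{2\tau+n/p}_{p,N}(\Omega)\,,
\]
where $\beta:=2\tau+n/(2p)$. It is verified there that $A(u)v:=\operatorname{div}(a(u)\nabla v)$ satisfies \eqref{AS2} with $O_\beta=E_\beta$. We choose
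\[
\gamma:=\tau\,,\qquad\xi:=\tau+\frac12\Big(1+\frac np\Big)\in(\beta,1)\,,\qquad E_\xi:=E_{\xi,1}\,,\qquad A_0:=\Delta\,.
\]

\begin{thm}
Problem \eqref{PDE} generates a semiflow, with the properties listed in Theorem~\ref{T1}, on
\[
X=\big\{x\in E_\beta:\|e^{t\Delta}x\|_\xi=o\big(|\log t|^{1/\kappa}\big)\text{ as $t\to0$}\big\}\,.
\]
If $\kappa\le p/(p-1)$, then $X$ contains every $u_0\in W^{1+n/p}_p(\Omega)$ with $\partial_\nu u_0=0$.
\end{thm}

\begin{proof}
We have $L_p(\Omega)\hookrightarrow F$. By reiteration, $E_\xi\hookrightarrow B^{1+n/p}_{p,1}(\Omega)\hookrightarrow C^1(\overline\Omega)$. Thus $f(u):=G(\nabla u)$ satisfies \eqref{AS3} with $g(r)=\exp(r^\kappa)-1$, and Theorem~\ref{T1} and Corollary~\ref{C1}~(a) apply. Reiteration and \cite[Section~5]{Am93} also give $E_{\xi,p}=\{v\in W_p^{1+n/p}(\Omega):\partial_\nu v=0\}$. This space is contained in $X$ for $\kappa=p/(p-1)$, and $X$ grows as $\kappa$ decreases.
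\end{proof}

These initial values may have unbounded gradients, and $p/(p-1)$ is the Trudinger exponent of $W_p^{n/p}(\Omega)$.

\subsection{Example}\label{Ex2}
The logarithm in Corollary~\ref{C1}~(b) already occurs for $\partial_tu=\Delta u+|u|^{2/n}u$ on $\R^n$. Let $q:=1+2/n$, $\xi\in(1/q,1)$, $0<\beta<\gamma:=\xi-1/q$, and $E_\theta:=H_q^{2\theta-2\xi}(\R^n)$. Then $E_\xi=L_q$ and $L_1\hookrightarrow B^{-2/q}_{q,\infty}=F$, so \eqref{AS3} holds with $g(r)=r^q$ and $q=k$. We obtain a semiflow on the space of all $u_0\in E_\beta$ with
\[
\lim_{t\to0}|\log t|^{n/2}\int_0^t\|e^{s\Delta}u_0\|_{L_q}^q\,\rd s=0\,.
\]
Let $w(x):=|x|^{-n}\big|\log|x|\big|^{-1-n/2}$ for $|x|<1/2$ and $w(x):=0$ otherwise. Splitting $w$ at $|x|=\sqrt s$ shows that $\|e^{s\Delta}w\|_{L_q}^q\le Cs^{-1}|\log s|^{-1-n/2}$ for small $s$. So $X$ contains $\chi w$ for each bounded measurable $\chi$ that tends to $0$ at the origin. On the other hand, large multiples of $w$ admit no nonnegative solution \cite{BP85,HI18}. The abstract criterion thus recovers the known optimal singularity.

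\subsection{Example}\label{Ex3}
We finally show that \eqref{AS4} cannot be omitted. Let $0<\beta<\alpha<\gamma/2$. For $\theta\in[0,1]$ let $E_\theta$ be the space of sequences with $2^{j\theta}x_j\to0$, with the weighted supremum norm and unit vectors $\mathbf e_j$. Put $A_0\mathbf e_j:=-2^j\mathbf e_j$. For $n\ge3$ let
\[
J_n:=n!\,,\qquad b_n:=2^{J_n}\,,\qquad r_n:=b_n^{\xi-2\alpha}\,,\qquad R_n:=b_n^{2\xi-2\alpha}\,.
\]
Define $g$ by $g(0)=0$, $g'=1$ on $(0,r_3)$, and $g'=b_n/r_n$ on $(r_n,r_{n+1})$. Then $\Gamma$ is bounded, since $\xi-2\alpha>\sigma$ gives $\sum b_nr_n^{-k}<\infty$.

The vector $x:=\sum b_n^{-2\alpha}\mathbf e_{2J_n}\in E_\beta$ has $\phi_x(t)=\sup_nR_n\exp(-b_n^2t)$. For each $\lambda$ and large $n$ we have $\lambda R_n\le r_{n+1}$ and hence $b_n^{-2}g(\lambda R_n)\le\lambda b_n^{\xi-1}$. Therefore
\[
\int_0^1g(\lambda\phi_x)\,\rd t\le\sum_nb_n^{-2}g(\lambda R_n)<\infty\,,
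\]
that is, $x\in X$.

Now let $P\mathbf e_{2J_n}:=\mathbf e_{J_n}$ and $P\mathbf e_j:=0$ for all other $j$. Then $P\in\kL(E_0)\cap\kL(E_1)$ and $P^2=0$. So $A:=(1+P)A_0(1-P)$ is similar to $A_0$ and satisfies \eqref{ND}. The $J_n$-th coordinate of $e^{tA}x$ shows that
\[
\|e^{tA}x\|_\xi\ge r_n\big(e^{-b_nt}-e^{-b_n^2t}\big)\ge r_n/10\,,\qquad1/b_n\le t\le2/b_n\,.
\]
As $g(2r_n)\ge b_n$, it follows that $\int_0^1g(20\|e^{tA}x\|_\xi)\,\rd t=\infty$. By Theorem~\ref{T2}, applied to $A$, there is an $f$ satisfying \eqref{AS3} for which $u'=Au+f(u)$, $u(0)=x$, has no local solution.

\end{document}
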